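# A short Fourier proof of the fourth moment theorem for densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Lu and Nualart proved that the density of a multiple Wiener integral $F$, and its derivatives, are uniformly within $C\sqrt{\kappa_4(F)}$ of their Gaussian counterparts, provided the Malliavin derivative of $F$ has enough negative moments. We give a short proof that treats all derivatives at once. It uses only Gaussian integration by parts, hypercontractivity and Fourier inversion. For $m$ derivatives it needs one negative moment of any order greater than $2m+2$, and this threshold cannot be lowered. The same proof gives the theorem for random vectors, whose printed statement we correct.

## 1. The theorem and earlier proofs

Let $X$ be an isonormal Gaussian process over a real separable Hilbert space $\mathfrak H$. Let $\mathcal H_q$ be its $q$th Wiener chaos, $D$ the Malliavin derivative and $L$ the Ornstein–Uhlenbeck generator. We write $|\cdot|$ for Hilbert space norms, including Hilbert–Schmidt norms, and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. Put
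$$
M_\beta(F)=\big(E|DF|^{-\beta}\big)^{1/\beta},\qquad \kappa_4(F)=E[F^4]-3E[F^2]^2 .
$$
Let $\phi_\sigma$ be the density of $N(0,\sigma^2)$.

**Theorem 1.** *Let $q\ge2$ and $m\ge0$ be integers, and let $\beta>2m+2$. Let $F\in\mathcal H_q$ satisfy $E[F^2]=\sigma^2>0$ and $M_\beta(F)<\infty$. Then $F$ has a density $f\in C^m(\mathbb R)$, and for $0\le k\le m$,*
$$
\sup_{x\in\mathbb R}\big|f^{(k)}(x)-\phi_\sigma^{(k)}(x)\big|\le C_{q,m,\beta}\,\sigma^{k-1}M_\beta(F)^{2k+2}\sqrt{\kappa_4(F)} . \tag{1}
$$
*The same bound holds with $\operatorname{Var}(|DF|^2)$ in place of $\kappa_4(F)$.*

This contains the main theorem of Hu, Lu and Nualart [6], including the form of its constants.

- Their Theorem 4.1 is the case $m=0$, $\beta=6$, with constant $C_q(\sigma^{-1}M_6^2+M_6^3+\sigma^{-3})$. By (1), the first of these three terms suffices.
- Their Theorem 4.4 treats $m\ge1$ for $\beta>6m+6(\lfloor m/2\rfloor\vee1)$. Its constant is $\sigma^{-k-3}$ times a factor of polynomial growth in $\sigma$ and $M_\beta$. In (1) that factor is $C(\sigma M_\beta)^{2k+2}$.

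### Previous work

The proof in [6] writes $f^{(k)}(x)=(-1)^kE[\mathbf 1_{\{F>x\}}G_{k+1}]$, where $G_{k+1}$ is an iterated divergence of the singular field $DF/|DF|^2$. It expands $G_{k+1}$ as a Hermite polynomial plus remainders. The remainders are controlled by contraction estimates and several combinatorial inductions, and the main term by Stein's method.

For $m=0$, the shortest earlier proof I know is that of Nourdin and Nualart [8], which needs $\beta>4$. They bound the Fisher information using the same singular field and two applications of the product formula. They then invoke Shimizu's inequality. This argument does not give uniform bounds for derivatives. Dang and Hu [3] extend the scheme of [6] to Markov diffusion chaos.

Herry, Malicet and Poly [5] proved that the negative moments are eventually bounded along any sequence in $\mathcal H_q$ converging in law to $N(0,1)$. For the rate of convergence they invoke [6]. For such sequences with unit variance, Ebina, Nourdin and Peccati [4] obtained the exact order $\max(|E F^3|,\kappa_4(F))$ by solving Stein's equation in tempered distributions. Chen, Chen and Liu [2] extended this to vectors in a single chaos, using Gaussian interpolation and weighted density formulas.

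### What is new

The new ingredient is Lemma 1 below. It bounds $E[Ze^{itF}]$, for an arbitrary polynomial $Z$, by integrating by parts with the identity
$$
e^{itF}=\frac{e^{itF}+\langle DF,De^{itF}\rangle}{1+it|DF|^2}.
$$
Two features make the resulting proof simple.

- The denominator has modulus at least one. No singular field appears, so there are no questions about the domain of the divergence.
- The bound is proportional to $\|Z\|_2$. Closeness to the Gaussian is therefore used only once, through $Z=1-|DF|^2/q$. Every other factor only has to be bounded, so no expansion has to be computed.

The proof of Theorem 1 uses no density formula, Stein bounds, Shimizu or Meyer inequality, or contraction estimate. It also lowers the required exponent to $\beta>2m+2$, which to my knowledge is new for this estimate even when $m=0$.

The other ideas are known. Proving normal approximation through a differential equation for the characteristic function goes back to Tikhomirov [13], and on Wiener chaos to Nualart and Ortiz-Latorre [11]. Tudor and Yoshida [14] combine characteristic functions with Malliavin calculus to obtain asymptotic expansions. Iterating an operator that fixes $e^{itF}$ is the classical method of non-stationary phase [12, Ch. VIII]. Lemma 3 is standard [9, Lemma 5.2.4], and we include the spectral proof due to Ledoux [7] and Azmoodeh, Campese and Poly [1].

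Section 3 is the whole proof of Theorem 1. Sections 4 and 5 contain complements and the vector case. We do not reprove the results of [2, 4, 5], or those of [6, §6] on non-polynomial functionals.

## 2. Standard facts

For a real separable Hilbert space $\mathfrak K$, let $\mathcal P_n(\mathfrak K)$ be the sum of the $\mathfrak K$-valued chaoses of orders $0,\dots,n$. Equivalently, it is the $L^2$ closure of the polynomials of degree at most $n$ in finitely many $X(h)$, with coefficients in $\mathfrak K$. We call its elements *polynomials* and write $\mathcal P_n=\mathcal P_n(\mathbb R)$.

Call a random variable *smooth* if it equals $g(P_1,\dots,P_l)$, where the $P_i$ are real polynomials and $g\in C^\infty(\mathbb R^l;\mathbb C)$ has polynomial growth together with all its derivatives. Inner products are extended complex-bilinearly.

We use the following textbook facts [9, Ch. 2], [10, Ch. 1].

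**(F1) Hypercontractivity.** For $G\in\mathcal P_n(\mathfrak K)$ and $1\le p<\infty$, we have $\|G\|_p\le C_{n,p}\|G\|_2$. Consequently, a bounded bilinear product of two polynomials is a polynomial, of degree at most the sum of the degrees, and $\|GG'\|_2\le C\|G\|_2\|G'\|_2$.

**(F2) Derivatives.** $D$ maps $\mathcal P_n(\mathfrak K)$ into $\mathcal P_{n-1}(\mathfrak H\otimes\mathfrak K)$, and $\|DG\|_2\le\sqrt n\,\|G\|_2$. It obeys the product rule, and the chain rule on smooth variables.

**(F3) Integration by parts.** $L$ acts on $\mathcal H_j$ as multiplication by $-j$. For a real polynomial $F$ and a smooth $G$,
$$
E\langle DF,DG\rangle=-E[G\,LF],\qquad L(F^2)=2F\,LF+2|DF|^2 .
$$

## 3. Proof of Theorem 1

**Lemma 1.** *Let $0<2s<\beta$. Let $F\in\mathcal P_q$ satisfy $\|F\|_2\le K$ and $M=M_\beta(F)<\infty$. Then, for every $Z\in\mathcal P_{2q}$ and $t>0$,*
$$
\big|E[Ze^{itF}]\big|\le C_{q,K,s,\beta}\,\|Z\|_2\,\min\{1,(M^2/t)^s\}.
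$$

*Proof.* Put
$$
w=|DF|^2,\qquad A=-LF,\qquad \partial G=\langle DF,DG\rangle_{\mathfrak H}.
$$
The operator $\partial$ obeys the product and chain rules, and $\partial F=w$. By (F3), $E[\partial G]=E[AG]$ for smooth $G$. By (F1) and (F2), $\partial$ maps scalar or vector-valued polynomials to polynomials, and
$$
\|\partial^jG\|_r\le C\|G\|_2\qquad(j\ge0,\ 1\le r<\infty), \tag{2}
$$
where $C$ depends only on $j,r,q,K$ and the degree of $G$.

*Step 1: the derivatives of $w$ are controlled by $w$.* Regard $H=D^2F$ as a symmetric Hilbert–Schmidt operator. Since $\partial(DF)=H\,DF$, the product rule gives, for $j\ge1$,
$$
\partial^jw=\langle B_jDF,DF\rangle,\qquad\text{where}\quad B_1=2H,\quad B_{j+1}=\partial B_j+HB_j+B_jH .
$$
Hence $|\partial^jw|\le|B_j|\,w$. By (F1), (F2) and (2), each $B_j$ is a polynomial with values in the Hilbert–Schmidt operators, and $\|B_j\|_r\le C_{j,r,q,K}$ for all $r<\infty$.

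*Step 2: integration by parts.* Define the smooth variables
$$
a=\frac1{1+itw},\qquad b_j=-it\,a\,\partial^jw\quad(j\ge1).
$$
Direct differentiation, Step 1 and the inequality $tw|a|\le1$ give
$$
\partial a=b_1a,\qquad \partial b_j=b_1b_j+b_{j+1},\qquad |b_j|\le|B_j| . \tag{3}
$$
We have $e^{itF}=a\,(1+\partial)e^{itF}$. Applying $E[\partial\,\cdot\,]=E[A\,\cdot\,]$ to $aGe^{itF}$ therefore yields, for every smooth $G$,
$$
E[Ge^{itF}]=E\big[e^{itF}(1+A-\partial)(aG)\big].
$$
Start with $G=Z$ and iterate. Since $\partial(a^n)=nb_1a^n$, we obtain
$$
E[Ze^{itF}]=E[a^nZ_ne^{itF}],\qquad Z_0=Z,\quad Z_n=(1+A-nb_1-\partial)Z_{n-1}. \tag{4}
$$

*Step 3: Hölder's inequality.* By (3) and induction, $Z_n$ is a finite linear combination of products, and this expression depends only on $n$. Each product has exactly one factor $\partial^jZ$, and its other factors have the form $\partial^jA$ or $b_j$. So (2), (3) and Hölder's inequality give $\|Z_n\|_r\le C_{n,r,q,K}\|Z\|_2$ for all $r<\infty$, uniformly in $t$.

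Take $n=\lceil s\rceil$, so that $|a|^n\le\min\{1,(tw)^{-s}\}$. Let $p=\beta/(2s)>1$, with conjugate exponent $p'$. Then $\|w^{-s}\|_p=M^{2s}$, and (4) gives
$$
|E[Ze^{itF}]|\le\|Z_n\|_{p'}\|a^n\|_p\le C\|Z\|_2\min\{1,(M^2/t)^s\}.\qquad\blacksquare
$$

**Lemma 2.** *Let $k\ge0$, $s>k+1$, $T\ge1$ and $\varepsilon\ge0$. Suppose that $\psi\in C^1([0,\infty);\mathbb C)$ satisfies $\psi(0)=1$ and*
$$
|\psi'(t)+t\psi(t)|\le\varepsilon\,t\min\{1,(T/t)^s\}\qquad(t>0).
$$
*Then $\int_0^\infty t^k|\psi(t)-e^{-t^2/2}|\,dt\le C_{k,s}\,\varepsilon\,T^{k+1}$.*

*Proof.* Integrating $(e^{t^2/2}\psi)'=e^{t^2/2}(\psi'+t\psi)$ gives
$$
|\psi(t)-e^{-t^2/2}|\le\varepsilon\int_0^t r\,e^{(r^2-t^2)/2}\min\{1,(T/r)^s\}\,dr .
$$
Using $r\le t$ and substituting $y=(t^2-r^2)/2$, we have
$$
\int_r^\infty t^k\,r\,e^{(r^2-t^2)/2}\,dt\le\int_0^\infty(r^2+2y)^{k/2}e^{-y}\,dy\le C_k(1+r)^k .
$$
By Tonelli's theorem, the integral in the statement is at most
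$$
C_k\,\varepsilon\int_0^\infty(1+r)^k\min\{1,(T/r)^s\}\,dr\le C_{k,s}\,\varepsilon\,T^{k+1}.\qquad\blacksquare
$$

**Lemma 3.** *If $F\in\mathcal H_q$, $E[F^2]=1$ and $w=|DF|^2$, then $E[w]=q$ and $\|1-w/q\|_2^2\le\kappa_4(F)/3$.*

*Proof.* Taking $G=F$ and $G=F^3$ in (F3) gives $E[w]=q$ and $3E[F^2w]=qE[F^4]$. On $\mathcal P_{2q}$ the symmetric operator $S=1+L/(2q)$ has spectrum in $[0,1]$, so $S^2\le S$. By (F3), $S(F^2-1)=w/q-1$. Hence
$$
\|w/q-1\|_2^2\le E[(F^2-1)(w/q-1)]=E[F^4]/3-1.\qquad\blacksquare
$$

**Proof of Theorem 1.** Replacing $F$ by $F/\sigma$ multiplies both sides of (1) by $\sigma^{k+1}$, so we may assume $\sigma=1$. Put $w=|DF|^2$, $Z=1-w/q$ and $\psi(t)=E[e^{itF}]$. By (F3),
$$
\psi'(t)=iE[Fe^{itF}]=\frac iq\,E\langle DF,De^{itF}\rangle=-\frac tq\,E[we^{itF}],
$$
that is,
$$
\psi'(t)+t\psi(t)=t\,E[Ze^{itF}]. \tag{5}
$$
Fix $s$ with $m+1<s<\beta/2$, and let $T=qM_\beta(F)^2$. Since $E[w]=q$, Jensen's inequality gives $T\ge1$. By (5) and Lemma 1, the hypothesis of Lemma 2 holds with $\varepsilon=C\|Z\|_2$.

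As $\psi(-t)=\overline{\psi(t)}$, it follows that $t^k\psi(t)$ is integrable on $\mathbb R$ for $0\le k\le m$. By Fourier inversion, $F$ has a density $f\in C^m$, and
$$
\sup_x|f^{(k)}(x)-\phi_1^{(k)}(x)|\le\frac1\pi\int_0^\infty t^k|\psi(t)-e^{-t^2/2}|\,dt\le C\,M_\beta(F)^{2k+2}\|Z\|_2 .
$$
Finally, $\|Z\|_2^2=\operatorname{Var}(w)/q^2\le\kappa_4(F)/3$ by Lemma 3. $\blacksquare$

## 4. Two complements

### The threshold $2m+2$ cannot be lowered

Let $X_1,X_2,\dots$ be independent standard Gaussians in $\mathcal H_1$, and let $F=\sum_{i=1}^{2m+2}(X_i^2-1)$. Then $|DF|^2=4\sum_{i=1}^{2m+2}X_i^2$, so $M_\beta(F)<\infty$ for every $\beta<2m+2$. The density of $F$ is a translate of $c\,x^me^{-x/2}\mathbf 1_{\{x>0\}}$, which is not of class $C^m$. We make no claim about the endpoint $\beta=2m+2$.

### The density formula

The statements in [6] also record the classical representation (compare [10, §2.1])
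$$
f^{(k)}(x)=(-1)^kE[\mathbf 1_{\{F>x\}}G_{k+1}],\qquad G_0=1,\quad G_{k+1}=\delta(G_k\,DF/w), \tag{6}
$$
for $k\le m$, where $\delta$ is the adjoint of $D$. We did not need it. For completeness we derive it for $\beta>4m+4$, which covers the hypotheses of [6].

In the notation of Lemma 1, put $c=ita$. Then $\partial c=b_1c$ and $|c|\le1/w$. As $t\to\infty$, we have $c\to1/w$ and $b_j\to-\partial^jw/w$ almost surely. Define
$$
G^t_0=1,\qquad G^t_{k+1}=\delta(cG_k^t\,DF)=(A-\partial)(cG_k^t).
$$
By (3), $G^t_k$ is $c^k$ times a fixed polynomial in the $\partial^jA$ and $b_j$. So it converges almost surely, and $|G_k^t|\le w^{-k}Y_k$, where $Y_k$ does not depend on $t$ and has all moments. Since $\beta>4m+4$, dominated convergence shows that $cG_k^tDF$ and $G^t_{k+1}$ converge in $L^2$ for $k\le m$. Because $\delta$ is closed, the variables $G_{k+1}$ in (6) are well defined and equal the limits of $G^t_{k+1}$.

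Duality now gives $E[g'(F)G_k]=E[g(F)G_{k+1}]$ for $g\in C_b^\infty(\mathbb R)$. Take $h\in C_c^\infty(\mathbb R)$ and $g(y)=\int_{-\infty}^yh$. Iterating, we get
$$
(-1)^k\int hf^{(k)}=E[g^{(k+1)}(F)]=E[g(F)G_{k+1}]=\int h(x)\,E[\mathbf 1_{\{F>x\}}G_{k+1}]\,dx .
$$
Both sides of (6) are continuous in $x$, so (6) follows.

## 5. Random vectors

Let $F=(F_1,\dots,F_d)$ with $F_i\in\mathcal H_{q_i}$ and $1\le q_i\le q$. Let $V$ be its covariance matrix and $\gamma=(\langle DF_i,DF_j\rangle)_{i,j}$ its Malliavin matrix. Put $N_p=\|(\det\gamma)^{-1}\|_p$, and let $\phi$ be the standard Gaussian density on $\mathbb R^d$.

**Theorem 2.** *Let $m\ge0$ be an integer, and suppose that $N_p<\infty$ for some $p>m+d$. Then $F$ has a density $f\in C^m(\mathbb R^d)$, and for every multi-index $\alpha$ of order $|\alpha|\le m$,*
$$
\sup_x|f^{(\alpha)}(x)-\phi^{(\alpha)}(x)|\le C(1+N_p)^{m+d}\Big(|V-I|+\sum_{i=1}^d\kappa_4(F_i)^\eta\Big).
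$$
*Here $\eta=1/2$ if all the $q_i$ are equal, and $\eta=1/4$ otherwise. The constant $C$ depends only on $d,q,m,p$ and an upper bound for $\operatorname{tr}V$.*

*Proof.* We apply the scalar argument along each ray. For a unit vector $\theta$, put
$$
F_\theta=\theta\cdot F,\qquad \psi_\theta(t)=E[e^{itF_\theta}],\qquad Z_\theta=1-\sum_{j,l}\theta_j\theta_l\gamma_{jl}/q_j .
$$
Applying (F3) to each component gives $\psi_\theta'+t\psi_\theta=tE[Z_\theta e^{itF_\theta}]$, as in (5). Moreover,
$$
\|F_\theta\|_2^2\le\operatorname{tr}V,\qquad |DF_\theta|^2=\theta^{\mathsf T}\gamma\,\theta\ge\det\gamma/(\operatorname{tr}\gamma)^{d-1}.
$$
Choose $s$ and $\beta$ with $m+d<s<\beta/2<p$. By Hölder's inequality and (F1), $M_\beta(F_\theta)^2\le CN_p$ uniformly in $\theta$. Apply Lemma 1, and then Lemma 2 with $k=|\alpha|+d-1$ and $T=1+CN_p$. Fourier inversion in polar coordinates gives $f\in C^m$ and
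$$
\sup_x|f^{(\alpha)}(x)-\phi^{(\alpha)}(x)|\le C(1+N_p)^{m+d}\sup_\theta\|Z_\theta\|_2 .
$$
Since $E\gamma_{ij}=q_iV_{ij}$, we have $\|Z_\theta\|_2\le|V-I|+\sum_{i,j}\sqrt{\operatorname{Var}\gamma_{ij}}$.

It remains to recall the usual variance estimate [9, §6.2]. Write $F_i=I_{q_i}(g_i)$ with $g_i$ symmetric, and suppose $q_i\le q_j$. The product formula expresses $\gamma_{ij}$ as a linear combination of the integrals $I_{q_i+q_j-2r}(g_i\widetilde\otimes_rg_j)$ for $1\le r\le q_i$. We also have the identity
$$
|g_i\otimes_rg_j|^2=\langle g_i\otimes_{q_i-r}g_i,\ g_j\otimes_{q_j-r}g_j\rangle .
$$
Therefore
$$
\operatorname{Var}\gamma_{ij}\le C\sum_{1\le r\le q_i,\ r<q_j}|g_i\otimes_{q_i-r}g_i|\;|g_j\otimes_{q_j-r}g_j| .
$$
By [9, Lemma 5.2.4], $|g_i\otimes_lg_i|^2\le\kappa_4(F_i)$ for $1\le l<q_i$. So each term with $r<q_i$ is at most $\sqrt{\kappa_4(F_i)\kappa_4(F_j)}$. The term $r=q_i$ occurs only when $q_i<q_j$, and it is at most $C\sqrt{\kappa_4(F_j)}$. The cumulants are bounded by (F1), and the theorem follows. $\blacksquare$

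### Comparison with the printed statement

Theorem 5.2 of [6] assumes $N_p<\infty$ for all $p$. As printed in the arXiv version, it has $\eta=1/2$ for arbitrary orders, and its constant involves $N_p$ with $p=(m+4)2^{m+3}$.

The proof given there yields $\eta=1/4$ (see Lemma 5.5 of [6]). It also uses multi-indices of length $m+d$, which leads to $p=(m+d+4)2^{m+d+3}$. Theorem 2 contains what that proof establishes. The following examples show that both corrections to the printed statement are necessary.

**For unequal orders, no exponent $\eta>1/4$ holds in general.** Let $X_0,X_1,\dots$ be independent standard Gaussians in $\mathcal H_1$. Let
$$
W_n=c_n\sum_{j\ge1}e^{-j/n}(X_j^2-1)
$$
have variance one, so that $c_n\asymp n^{-1/2}$ and $\kappa_4(W_n)\asymp1/n$. For large $n$, put $\varepsilon=n^{-1/4}$ and
$$
F=\big(X_0,\ \sqrt{1-2\varepsilon^2}\,W_n+\varepsilon(X_0^2-1)\big).
$$
Then $V=I$, $\kappa_4(F_1)=0$, $\kappa_4(F_2)\asymp1/n$ and $\det\gamma=(1-2\varepsilon^2)|DW_n|^2$.

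For every $l$, this determinant dominates a positive multiple of $\sum_{j=1}^lX_j^2$, so it has all negative moments. It also dominates $cn^{-1}\sum_{j=1}^nX_j^2$, so each $N_p$ stays bounded as $n\to\infty$.

On the other hand, $E[F_1^2F_2]=2\varepsilon$, and all moments of $F$ are bounded in $n$. Splitting the integral at $|x|=R\ge1$ gives, for every $l$,
$$
2n^{-1/4}=\int x_1^2x_2\,(f-\phi)\,dx\le CR^5\sup|f-\phi|+C_lR^{-l}.
$$
Take $R=n^\tau$ with $\tau>0$ arbitrarily small, and $l>1/(4\tau)$. Then $\sup|f-\phi|\ge cn^{-1/4-5\tau}$ for large $n$. This rules out a bound $O(n^{-\eta})$ with $\eta>1/4$.

**The exponent $p$ must grow with $d$.** Let $U,U'$ be standard Gaussian vectors in $\mathbb R^{d-1}$ with coordinates in $\mathcal H_1$, independent of each other and of $W_1$. For $0\le\varepsilon\le1/2$, put
$$
F^\varepsilon=\Big(U,\ \sqrt{\tfrac{1-\varepsilon^2}{d-1}}\;U\cdot U'+\varepsilon W_1\Big).
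$$
Then $V=I$ and $\det\gamma=\frac{1-\varepsilon^2}{d-1}|U|^2+\varepsilon^2|DW_1|^2$. For $\varepsilon>0$ all the $N_p$ are finite, and for $p<(d-1)/2$ they stay bounded as $\varepsilon\to0$.

An estimate involving only such an $N_p$ would bound the densities of $F^\varepsilon$ uniformly. The limit $F^0$ would then have a bounded density. But given $U=u$, the last coordinate of $F^0$ has law $N(0,|u|^2/(d-1))$, so the density of $F^0$ is unbounded near the origin.
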